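# Semialgebraic Range Stabbing, Ray Shooting, and Range Reporting in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Stabbing queries among simplices in $\mathbb R^d$ can be answered in time $Q$ with roughly $(n/Q)^d$ space. Chan, Cheng, and Zheng [SoCG 2024] attained this trade-off for curved ranges in the plane when $Q\le n^{1/4}$, and asked whether any part of it can be attained in higher dimensions. We show that it can, on the same range of $Q$. The following results hold for every fixed $d\ge2$, arbitrary real inputs, and any constant $\varepsilon>0$. No exponent depends on the degree of the ranges.

1. *Semialgebraic range stabbing.* For $1\le Q\le n^{1/4}$, we can store $n$ semialgebraic ranges of constant complexity in $O(n^{d+\varepsilon}/Q^d)$ space and count those containing a query point in $O(Qn^{\varepsilon})$ time.
2. *Vertical ray shooting.* The same bounds hold for vertical ray shooting amid $n$ semialgebraic graphs.
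3. *Semialgebraic range reporting.* We can store $n$ points in $O(n^{3d/(3d-1)+\varepsilon})$ space and report the $k$ points in a query range in $O((n^{(3d-4)/(3d-1)}+k)n^\varepsilon)$ time. This also lies on the trade-off curve for simplices.

## 1 Introduction

Polynomial partitioning [10, 11] has settled the two extremes of semialgebraic range searching, near-linear space and polylogarithmic query time, up to small factors. Between the extremes, the general method in three or more dimensions is interpolation, whose exponents deteriorate as the ranges become more complicated. In the plane one can do better by cutting curves into pseudo-segments. We show how to carry this planar gain to every dimension.

### 1.1 Problems studied and related results

We write $S$ for space, $Q$ for query time, and $\beta$ for the number of parameters specifying a range. The notation $O^*(\cdot)$ hides a factor $n^\varepsilon$.

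**Semialgebraic range stabbing.** Here the input is a set of $n$ ranges in $\mathbb R^d$, and we count or report those containing a query point. Agarwal, Aronov, Ezra, and Zahl [3] achieve logarithmic query time with $O^*(n^d)$ space. Interpolating with linear-space structures [5, 14] gives
$$S=O^*\big(n^d/Q^{(d-1)\beta/(\beta-1)}\big).$$
When $\beta>d$, this is worse than the bound $O^*(n^d/Q^d)$ for simplices, which essentially matches Afshani's pointer machine lower bound for reporting [1].

For $d=2$, Chan, Cheng, and Zheng [8] closed the gap for $Q\le n^{1/4}$ using the lens cutting theorem of Sharir and Zahl [15]. Chan and Zheng [9] recently improved lens cutting, and hence stabbing, for circles and parabolas. The last question in [8] asks whether any part of the simplex trade-off is attainable for $d\ge3$.

**Vertical ray shooting.** A query asks for the first input surface above a point. An $O^*(n^d)$-space structure with polylogarithmic query time is given in [3].

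**Semialgebraic range reporting.** Here the input consists of points and the query is a range. Near-linear space allows $Q=O^*(n^{1-1/d})$ [5, 14], while very fast queries require a space exponent that grows with the degree [2]. Lens cutting improves the offline planar problem [4, 8]. An online analog was also left open in [8].

### 1.2 New results

**Semialgebraic range stabbing.** We obtain $S=O^*(n^d/Q^d)$ for all $d\ge 2$ and $Q\le n^{1/4}$ (Theorem 11). In $\mathbb R^3$, for example, query time $O^*(n^{1/4})$ takes $O^*(n^{9/4})$ space. Interpolation gives $O^*(n^{7/3})$ for balls and tends to $O^*(n^{5/2})$ as $\beta$ grows. For $\beta>d$, the entire curve between the two extremes improves (Appendix A).

**Vertical ray shooting.** We obtain the same trade-off (Corollary 12).

**Semialgebraic range reporting.** We match the simplex trade-off online for $n\le S\le n^{3d/(3d-1)}$ (Theorem 13 and Appendix A).

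**Techniques.** We do not cut surfaces into pseudo-hyperplanes. Instead, we show that the surfaces through a query point can be found by a constant number of lower-dimensional queries, each posed on a sampled input surface or on a vertical line. This reduction (Theorem 8) is the main new idea, and it loses nothing in the exponent.

The base case needs a version of the planar result that tolerates some lenses. It adapts the slope lifting of [6, 15] and the test-set arguments of [8, 12]. Our construction algorithm combines sampling with quantifier elimination, as in [3].

## 2 Covering Schemes

### 2.1 Preliminaries

We use the real RAM with exact operations on algebraic numbers of bounded degree, as in [3]. We freely use nets, approximations, cuttings, and sign-pattern bounds [13], as well as quantifier elimination and cylindrical decomposition [7]. We also need two partition theorems.

**Theorem 1** (Guth [10]; see [3] for this form). *Given $n$ semialgebraic sets of constant complexity and dimension at most $g<d$ in $\mathbb R^d$, and $D\ge1$, there is a nonzero polynomial of degree at most $D$ whose zero set divides $\mathbb R^d$ into $O(D^d)$ open connected cells, each meeting $O(n/D^{d-g})$ of the sets.*

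A point *crosses* a set of curves if some member passes above it and some member passes below it.

**Theorem 2** (Chan, Cheng, and Zheng [8]). *For $\rho\le m$, any $m$ pseudo-lines can be partitioned into $\rho$ groups of size $\Theta(m/\rho)$ so that every point crosses $O(\sqrt\rho)$ groups.*

### 2.2 Schemes and their iteration

A *relation* is a semialgebraic map $\sigma$ from $X\times\mathbb R^\beta$ to a finite set. Its *dimension* is $\dim X$. We call elements of $\mathbb R^\beta$ *parameters*. An *input* is a set $\Gamma$ of $n$ parameters; repeated ones are distinguished by an extra coordinate. For $W\subseteq\mathbb R^\beta$, we write $|W|$ for the number of inputs in $W$.

A *scheme* consists of finitely many semialgebraic *canonical sets* $W\subseteq\mathbb R^\beta$, a finite partition of $X$ into semialgebraic *classes*, and a *list* $L(C)$ of canonical sets for each class $C$. We require that

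> if a parameter $\gamma$ lies in no set of $L(C)$, then $\sigma(\cdot,\gamma)$ is constant on $C$.

This applies to all parameters, including those outside $\Gamma$.

**Definition.** The pair $(\alpha,\kappa)$ is *attainable in dimension $d$* if for all $b$ and all $\varepsilon,\theta>0$ there is a constant $b'$ with the following property. Every relation of dimension at most $d$ and complexity at most $b$ has, for every input of size $n\ge b'$, a scheme of total complexity at most $b'$. Its sets carry weights $w(W)\in[1/b',\theta]$ with $|W|\le w(W)n$, and for every class $C$ and parameter $\gamma$,
$$\sum_{W}w(W)^{\alpha+\varepsilon}\le\theta,\qquad \sum_{W\in L(C)}w(W)^{\kappa+\varepsilon}\le\theta,\qquad \sum_{W\in L(C):\,\gamma\in W}w(W)^{\varepsilon}\le\theta. \tag{1}$$

The three sums control space, query time, and duplication. Since $\theta$ is arbitrary, we may round weights up to powers of two.

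Such a scheme can be computed in $O(n)$ expected time. Take $b'$ for a smaller $\theta$. Draw a constant-size sample that is, with probability at least $1/2$, a $(1/b')$-approximation for all sets of complexity $b'$. A scheme for the sample exists, and quantifier elimination over its coefficients finds one in constant time. Double its weights, check the sizes against $\Gamma$, and repeat if necessary.

**Lemma 3.** *The pair $(d,0)$ is attainable in dimension $d$, by a scheme with one canonical set per class, which forms that class's list.*

*Proof.* If $d=0$, make each point a class with the empty canonical set. Otherwise embed $X$ semialgebraically in $\mathbb R^d$, and extend $\sigma$ by a new value outside $X$. The set $Z_\gamma$ where $\sigma(\cdot,\gamma)$ is not locally constant has dimension less than $d$.

Apply Theorem 1 to the sets $Z_\gamma$, $\gamma\in\Gamma$. Give each cell the set of parameters $\gamma$ for which $Z_\gamma$ meets it, with weight $O(1/D)$. All sums in (1) tend to zero as $D$ grows. Handle the zero set by induction. ∎

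**Lemma 4.** *Suppose $(\alpha,\kappa)$ is attainable in dimension $d$, with $\alpha\ge1$. Let $1\le N\le n$. There are $O(N^{\alpha+\varepsilon})$ sets, each with $O(n/N)$ inputs and complexity bounded in terms of $N$, with the following properties.*

*(a) Some of them form a scheme with $N^{O(1)}$ classes and lists of length $O(N^{\kappa+\varepsilon})$.*

*(b) For any $P,P'\in X$ and any set $T$ of pairs of values, the set $U=\{\gamma:(\sigma(P,\gamma),\sigma(P',\gamma))\in T\}$ is covered by $O(N^{\kappa+\varepsilon}+N^{1+\varepsilon}|U|/n)$ of them.*

*In each list and each cover, every parameter lies in $O(N^\varepsilon)$ sets.*

*Proof.* Build a tree whose root has set $\mathbb R^\beta$ and weight $1$. At a node $v$ with set $W_v$ and weight $w_v$, take a scheme with $\theta=1/2$ for the inputs in $W_v$. Each canonical set $W$ gives a child with set $W_v\cap W$ and weight $w_vw(W)$. Stop when $w_v\le1/N$ or $|W_v|<b'$.

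The depth is $O(\log N)$, and all weights are $\Omega(1/N)$. Since $\sum_v w_v^{\alpha+\varepsilon}\le2$, there are $O(N^{\alpha+\varepsilon})$ nodes, and
$$\sum_v|W_v|=O(nN^{\alpha-1+\varepsilon}). \tag{2}$$

Given $P,P'$, walk down from the root, visiting the children listed for either point. By (1), the walk visits $O(N^{\kappa+\varepsilon}\log N)$ nodes. Each parameter belongs to $O(N^\varepsilon\log N)$ of them.

For (a), use the common refinement of all the partitions as classes, and the leaves visited by a single point as its list.

For (b), consider an internal node $v$ and two of its classes $C,C'$. A parameter of $W_v$ lying in no set of $L(C)\cup L(C')$ has a constant value on each class. Let $U_v$ be the set of those whose two values form a pair in $T$. For each of the $O(1)$ choices of $C,C',T$, split $U_v$ lexicographically into $O(1+|U_v|N/n)$ pieces with $O(n/N)$ inputs each. By (2), there are $O(N^{\alpha+\varepsilon})$ pieces overall.

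The visited leaves and the pieces at visited nodes cover $U$. Each set $U_v$ used is contained in $U$, and each input occurs in $O(N^\varepsilon\log N)$ of them. This gives the bound after rescaling $\varepsilon$. ∎

### 2.3 Reduction to graphs

The next two sections prove attainability of $(\alpha,\kappa)$ in dimension $d$, given a pair $(\alpha',\kappa')$ attainable in dimension $d-1$ with $\alpha'\le\alpha$ and $\kappa'\le\kappa$. We make three simplifications.

First, we may assume
$$X=\mathbb R^{d-1}\times[0,1],\qquad \sigma((x,y),\gamma)=\operatorname{sign}(y-f_\gamma(x)),$$
where $f_\gamma:\mathbb R^{d-1}\to[0,1]$ is semialgebraic and possibly discontinuous. To see this, embed the original domain in $\mathbb R^{d-1}\times(0,1)$. By cylindrical decomposition, the original relation is determined by $O(1)$ such signs; conditions on $x$ alone are encoded by indicator functions. Treat each function as a separate parameter, and project the resulting canonical sets back. Weights and sums change by constant factors.

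Second, we may omit a set $Y\subset X$ of dimension less than $d$ and bounded complexity. The hypothesis gives a scheme on $Y$ with arbitrarily small sums.

Third, call $\gamma$ *critical* at $q=(x,y)$ if $f_\gamma(x)=y$ or $f_\gamma$ is discontinuous at $x$. It suffices to give each $q\notin Y$ a list covering all its critical parameters. Indeed, among the lists that occur, assign each point the first one that works for it. The connected components of the resulting sets are valid classes.

Each construction has a large constant parameter, $r$ or $K$, and $n$ is large relative to it. We show that the weights and the three sums tend to zero as this parameter grows. Throughout, $\varepsilon_0>0$ is sufficiently small compared with $\varepsilon$.

## 3 Schemes in the Plane

**Theorem 5.** *The pair $(3/2,1/4)$ is attainable in dimension $2$.*

Two arcs are *compatible* if, over their common $x$-range, they coincide, are disjoint, or meet once and cross there. We first extend Theorem 2 to curves that are mostly compatible.

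**Lemma 6.** *Let $\mathcal A$ be a set of parameters whose functions are continuous on an open interval $I$. Suppose $\mathcal A$ has $m$ inputs, each incompatible over $I$ with at most $\ell$ others, where $1\le \ell\le m$. Then $\mathcal A$ can be partitioned into $O((m/\ell)^{1+\varepsilon_0})$ sets with $O(\ell)$ inputs each, so that the parameters through any point over $I$ lie in $O((m/\ell)^{1/2+\varepsilon_0})$ sets.*

*We exclude a one-dimensional set of points. This set and the partition have complexity bounded in terms of $m/\ell$ and the complexity of $\mathcal A$.*

*Proof.* Let $\rho$ be a large constant, and suppose $m\ge\rho^A\ell$ for a sufficiently large constant $A$. We construct $O(\rho)$ sets with $O(m/\rho)$ inputs each, of which every point needs $O(\sqrt\rho)$. Recursion then proves the lemma.

Take a cutting of the slab over $I$ into $\rho^{O(1)}$ open pseudo-trapezoids, each meeting at most $m/\rho$ input curves. Their tops and bottoms lie on input curves or on $y=2$ and $y=-1$. We exclude their boundaries.

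Suppose an input meets a trapezoid and is compatible with its top and bottom. It then lies below the top near at least one end, and above the bottom near at least one end. Place four *test points* inside each trapezoid, on no input curve, sufficiently near the corners. Every such input passes below one of the upper test points and above one of the lower ones.

Call a parameter *exceptional* if it meets some trapezoid without having this property, or passes through a test point. At most $\rho^{O(1)}\ell$ inputs are exceptional. The other parameters fall into $t=\rho^{O(1)}$ *types* according to their signs at all test points. Put the exceptional parameters, and all types with at most $m/(\rho t)$ inputs, into one set. It has $O(m/\rho)$ inputs and appears in every list.

From each remaining type, choose an input as its representative. Since $m/(\rho t)>t\ell$, we can greedily make the representatives pairwise compatible. Replace each remaining input by a copy of its representative, drawing the copies as a thin bundle of disjoint curves. Theorem 2 partitions these pseudo-lines into $\rho$ groups of size $\Theta(m/\rho)$. Split each type lexicographically among the groups containing its copies, with the same multiplicities. This defines the other sets.

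Let $q$ lie in a trapezoid $\tau$, and suppose the set of some group contains a parameter through $q$. Some member of that group passes below an upper test point $u$ and above a lower test point $v$ of $\tau$. Either $u$ or $v$ crosses the group, or all its members pass below $u$ and above $v$. The first alternative accounts for $O(\sqrt\rho)$ groups. In the second, all corresponding inputs meet $\tau$, so it accounts for $O(1)$ groups. ∎

We next cut the curves so that Lemma 6 applies. This is a truncated form of the argument in [15].

**Lemma 7.** *There is a rule, of complexity bounded in terms of $r$, that cuts every graph $f_\gamma$ into open smooth arcs with the following properties. The inputs receive $O(nr^{1+\varepsilon_0})$ cuts in total. Each input arc is incompatible with arcs of at most $\ell=\lceil nr^{-2+\varepsilon_0}\rceil$ inputs.*

*Proof.* Cut each function at its $O(1)$ nonsmooth points, and lift it to the curve $(x,f_\gamma(x),f'_\gamma(x))$. Build a tree of regions of $\mathbb R^3$, of depth $\lceil\log_Dr\rceil$, for a large constant $D$. At each node, apply Theorem 1 to the input lifts meeting its region. The children are the intersections of that region with the cells. There are $O(nr^{1+\varepsilon_0})$ pairs of a node and an input meeting it, and each leaf meets at most $\ell$ inputs.

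At each internal node, fix a cylindrical decomposition into smooth cells on which its polynomial has constant sign. For every parameter whose lift meets the region, cut the curve wherever its lift changes cells. This makes $O(1)$ cuts per node and curve.

Consider two arcs whose lifts lie in the region of an internal node. Each lift lies in one cylindrical cell. If these cells have different planar projections, the arcs are disjoint. If they have the same one-dimensional projection, the arcs coincide over their common range. Otherwise they lie over the same open planar cell, and there are three cases.

- The cells are different. They are then vertically ordered, so the slopes have the same strict order at every common point. The arcs cross at most once.
- Both lifts lie in one section $z=\varphi(x,y)$. Both arcs solve $y'=\varphi(x,y)$, so they coincide or are disjoint.
- Both lifts lie in one three-dimensional cell. They then belong to the same child.

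Thus incompatible arcs reach the same leaf. ∎

*Proof of Theorem 5.* Lemma 3 supplies the hypothesis in dimension one. Cut the curves by Lemma 7. Apply Theorem 1 with degree $r$ to the input graphs, obtaining $O(r^2)$ cells that each meet $O(n/r)$ inputs. Cut every curve also where it enters or leaves the zero set. The inputs still have $O(nr^{1+\varepsilon_0})$ cuts.

Choose $O(r^6)$ vertical lines so that in each open slab between consecutive lines, at most $n/r^4$ inputs have a cut. Put these lines and the zero set in $Y$. For each slab, the parameters with a cut in it form a canonical set of weight $r^{-4}$.

Build a segment tree on the slabs. For a cell $\tau$ and a node interval $I$, let $\mathcal A(\tau,I)$ contain the parameters with an arc in $\tau$ that spans $I$ but not its parent. These $O(r^8)$ sets have $O(n/r)$ inputs each, and $O(nr^{1+\varepsilon_0}\log r)$ inputs in total.

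If such a set has $m\ge\ell$ inputs, partition it by Lemma 6 into canonical sets of weight $O(\ell/n)$, adding the excluded points to $Y$. Otherwise keep it whole, with weight $m/n+r^{-6}$. Altogether,
$$\sum_W w(W)^{3/2}\le r^{O(\varepsilon_0)}\big(1+r\sqrt{\ell/n}\,\big)=r^{O(\varepsilon_0)}.$$

Let $q\notin Y$ lie in the cell $\tau$. A parameter critical at $q$ either has a cut in the slab of $q$, or passes through $q$ and belongs to $\mathcal A(\tau,I)$ for one of the $O(\log r)$ intervals containing that slab. Hence $q$ has a list of $r^{1/2+O(\varepsilon_0)}$ sets, each of weight $O(r^{-2+\varepsilon_0})$. Every parameter lies in $O(\log r)$ of these sets.

Since all weights are $O(1/r)$, each sum in (1) is $O(r^{O(\varepsilon_0)-\varepsilon})$. ∎

## 4 Reducing the Dimension

**Theorem 8.** *Let $d\ge3$ and $0\le\kappa\le1/3$. If $((d-1)(1-\kappa),\kappa)$ is attainable in dimension $d-1$, then $(d(1-\kappa),\kappa)$ is attainable in dimension $d$.*

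Write $\mu(W)=|W|/n$ and $c=1/(2d)$. For points $P,P'$, define
$$\operatorname{dist}(P,P')=\mu\{\gamma:\sigma(P,\gamma)\ne\sigma(P',\gamma)\}.$$
If $P$ lies on a vertical segment $P_1P_2$, monotonicity of the signs gives
$$\operatorname{dist}(q,P)\le\operatorname{dist}(q,P_1)+\operatorname{dist}(q,P_2). \tag{3}$$

### 4.1 The canonical sets

Let $Z_{\gamma\gamma'}\subset\mathbb R^{d-1}$ be the set where $f_\gamma$ is discontinuous or $\operatorname{sign}(f_\gamma-f_{\gamma'})$ is not locally constant. It has dimension at most $d-2$. Apply Theorem 1 with degree $K$ to these sets for all $n^2$ pairs of inputs. We obtain $O(K^{d-1})$ *base cells* $B$, each meeting $O(n^2/K)$ of the sets.

Take a $(K^{-c}/4)$-approximation $R$ of $\Gamma$ for the sets $\{\gamma':Z_{\gamma\gamma'}\cap B\neq\emptyset\}$, over all $\gamma$ and $B$. Its size is bounded in terms of $K$. Call $\gamma$ *wild* in $B$ if this set contains at least a $K^{-c}/2$ fraction of $R$, and *tame* otherwise.

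By Markov's inequality, $O(nK^{c-1})$ inputs are wild in $B$. A tame function is continuous on $B$, and any two points of its graph over $B$ are at distance at most $K^{-c}$.

We use three kinds of canonical sets.

1. **Wild sets.** For each $B$, split the wild parameters lexicographically into $O(K^{(1-c)\kappa/(1-\kappa)})$ sets of weight $K^{-(1-c)/(1-\kappa)}$.

2. **Layers.** For each $B$, fix $x_B\in B$. Order all parameters by $f_\gamma(x_B)$, breaking ties lexicographically. Split this order into $O(K^2)$ intervals with $\Theta(n/K^2)$ inputs each, of weight $O(K^{-2})$.

3. **Sheet sets.** For each power of two $\delta\in[K^{-2},K^{-c}]$, take a $\delta$-net $S_\delta\subseteq\Gamma$ for the sets of parameters defined by conditions on their signs at two points. It has size $O(\delta^{-1}\log K)$. For $s\in S_\delta$, let the *sheet* $X_s$ be the union of the boundaries in $X$ of $\{y\le f_s(x)\}$ and $\{y\ge f_s(x)\}$.

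   The sheet has dimension at most $d-1$, and its complexity is independent of $K$. Apply Lemma 4 to the relation restricted to $X_s$, with the full input $\Gamma$, error $\varepsilon_0$, and
   $$N_\delta=\delta^{-1/(1-\kappa)}.$$
   Keep all resulting sets, with weight $O(1/N_\delta)$.

Let $Y$ contain the points over the zero set of the base partition, and the graphs of a $K^{-2}$-net for the sets $\{\gamma:\sigma(q,\gamma)=0\}$. Fewer than $n/K^2$ inputs pass through any $q\notin Y$.

### 4.2 Moving a query onto a sheet

Fix $q\notin Y$, lying over the base cell $B$. Define
$$U(P,P')=\{\gamma:\sigma(P,\gamma)\ge0\ge\sigma(P',\gamma)\}.$$
Any member of this set that misses $q$ has a different sign at $q$ than at one of $P,P'$. Therefore
$$\mu(U(P,P'))\le\operatorname{dist}(q,P)+\operatorname{dist}(q,P')+K^{-2}. \tag{4}$$

Call $U=U(P,P')$ a *target* if either

- (a) $P,P'$ lie over $x_B$ and $\mu(U)\le17K^{-2}$, or
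- (b) $P,P'\in X_s$ for some $s\in S_\delta$ and $\mu(U)\le33K^{\varepsilon_0}\delta$.

**Lemma 9.** *There is $\eta_0>0$, depending only on $\varepsilon_0$, with the following property. For every probability distribution $\pi$ on a finite set $H$ of tame parameters through $q$, some target has $\pi$-measure at least $\eta_0$.*

*Proof.* Choose a path $x(t)$ in $B$, for $0\le t\le1$, from the projection of $q$ to $x_B$. Each $\gamma\in H$ gives a continuous path
$$\gamma(t)=(x(t),f_\gamma(x(t)))$$
starting at $q$. Its *displacement* at time $t$ is $\operatorname{dist}(q,\gamma(t))$, which is at most $K^{-c}$.

For $j\ge1$, let $\Delta_j$ be the largest value such that, at some time, the parameters with displacement at least $\Delta_j$ have $\pi$-measure at least $8^{-j}$. Then $\Delta_1\le\Delta_2\le\dots\le K^{-c}$. At every time, those with displacement greater than $\Delta_j$ have measure less than $8^{-j}$.

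*Case 1: $\Delta_1\le8K^{-2}$.* At time $1$, the parameters with displacement at most $\Delta_1$ have measure at least $7/8$. Let $P$ and $P'$ be the highest and lowest of their points. The set $U(P,P')$ contains them all, and it is a target of type (a) by (4).

*Case 2: $\Delta_1>8K^{-2}$.* Since $\Delta_j\le 1$ for all $j$, some $j\le\lceil2/\varepsilon_0\rceil$ satisfies
$$\Delta_{j+1}\le K^{\varepsilon_0}\Delta_j.$$
Put $\eta=8^{-(j+1)}$, and choose a power of two $\delta\in(\Delta_j/8,\Delta_j/4]$. At some time $t^*$, the parameters with displacement at least $\Delta_j$ have measure at least $8\eta$.

For such a parameter $\gamma$, say that an input *rises* if it passes strictly below $q$ and on or above $\gamma(t^*)$. Define *falls* symmetrically. Every input counted in the displacement rises, falls, or passes through $q$. Hence at least $\delta n$ inputs rise, or at least $\delta n$ fall.

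By symmetry, assume that the first alternative holds on a set $H'\subseteq H$ of measure at least $4\eta$. Let $\gamma^*$ be the member of $H'$ that is highest at time $t^*$. The net $S_\delta$ contains an input $s$ that rises for $\gamma^*$.

For $a\in\{\eta,4\eta\}$, consider the quantile
$$g_a(t)=\min\big\{y:\pi\{\gamma:f_\gamma(x(t))\le y\}\ge a\big\}.$$
It is a minimum of maxima of finitely many continuous functions, so it is continuous. The path $(x(t),g_a(t))$ starts at $q$, outside $\{y\le f_s(x)\}$. At time $t^*$ it is on or below $\gamma^*(t^*)$, and hence inside that set. It therefore meets $X_s$.

Let $P'$ be such a meeting point for $a=\eta$, and $P$ one for $a=4\eta$. The parameters passing on or below $P$ have measure at least $4\eta$. Those passing strictly below $P'$ have measure less than $\eta$. Thus
$$\pi(U(P,P'))\ge3\eta.$$

It remains to bound the number of inputs in this set. Each of $P,P'$ has parameters of measure at least $\eta$ on or above it, and also on or below it. At any time, measure less than $\eta$ has displacement exceeding $\Delta_{j+1}$. So each of the two points lies vertically between two points within distance $\Delta_{j+1}$ of $q$. By (3) and (4),
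$$\mu(U(P,P'))\le4\Delta_{j+1}+K^{-2}\le33K^{\varepsilon_0}\delta.$$
This is a target of type (b). ∎

### 4.3 Completing the reduction

*Proof of Theorem 8.* We first build the list of $q$. Group the tame parameters through $q$ by their membership in all canonical sets. Choose one from each nonempty group, obtaining a finite set $H$.

By Lemma 9 and the minimax theorem, there is a distribution on targets under which each member of $H$ is covered with probability at least $\eta_0$. The condition $\gamma\in U(P,P')$ has complexity independent of $K$. The net theorem, applied to pairs $(P,P')$, therefore gives $O(1)$ targets covering $H$.

A target of type (a) is covered by $O(1)$ layers. By Lemma 4(b), a target of type (b) is covered by
$$O\big(N_\delta^{\kappa+\varepsilon_0}+N_\delta^{1+\varepsilon_0}K^{\varepsilon_0}\delta\big)=O\big(N_\delta^{\kappa}K^{O(\varepsilon_0)}\big)$$
sheet sets, with each parameter in $O(K^{O(\varepsilon_0)})$ of them. Here we used $\delta N_\delta=N_\delta^\kappa$ and $N_\delta\le K^3$.

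The list of $q$ consists of these sets and all wild sets of $B$. It covers $H$, so by the choice of $H$ it covers every tame parameter through $q$. Every other critical parameter is wild.

Now put $\alpha=d(1-\kappa)$. The contributions to $\sum_Ww(W)^\alpha$ are as follows.

- The wild sets contribute $O(K^{d-1+(1-c)\kappa/(1-\kappa)-d(1-c)})=O(1)$, since $\kappa/(1-\kappa)\le1/2$ and $dc=1/2$.
- The layers contribute $O(K^{d+1-2\alpha})=O(1)$, since $2\alpha\ge4d/3\ge d+1$.
- For each of the $O(\log K)$ values of $\delta$, the sheet sets contribute
$$O\big(\delta^{-1}\log K\cdot N_\delta^{(d-1)(1-\kappa)+\varepsilon_0-\alpha}\big)=O(N_\delta^{\varepsilon_0}\log K).$$

In a list, the wild sets and layers contribute $O(1)$ to $\sum w(W)^\kappa$, and the sheet sets contribute $O(K^{O(\varepsilon_0)})$. Each parameter lies in $O(K^{O(\varepsilon_0)})$ listed sets.

All weights are $O(K^{-c})$. Hence each sum in (1) is $O(K^{O(\varepsilon_0)-c\varepsilon})$, which tends to zero. ∎

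Theorems 5 and 8 give the following by induction.

**Corollary 10.** *The pair $(3d/4,1/4)$ is attainable in every dimension $d\ge2$.*

## 5 Range Stabbing and Vertical Ray Shooting

**Theorem 11.** *Given $n$ semialgebraic ranges of constant complexity in $\mathbb R^d$, $d\ge2$, and $1\le Q\le n^{1/4}$, there is an $O^*(n^d/Q^d)$-space data structure that*

1. *reports the $k$ ranges containing a query point in $O^*(Q+k)$ time, and*
2. *counts them, or sums their weights in an abelian group, in $O^*(Q)$ time.*

*The expected preprocessing time is $O^*(n^d/Q^d)$ for reporting and $O^*(n^d/Q^{d-1})$ for counting.*

*Proof.* We first support *two-point queries* for any relation on $\mathbb R^d$. Such a query gives $P,P',T$ and asks for the inputs in the set $U$ of Lemma 4(b).

Build the tree from that lemma using Lemma 3 until the weight falls to $Q^4/n$. Below that, use Corollary 10 until $O(1)$ inputs remain. Each internal node stores its scheme and the inputs of all its sets $U_v$. Each leaf stores its inputs.

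By (2), the top part takes $O^*(n(n/Q^4)^{d-1})\le O^*(n^d/Q^d)$ space. It has $O^*((n/Q^4)^d)$ leaves, each carrying a tree of size $O^*(Q^{3d})$. The total space and expected construction time are thus $O^*(n^d/Q^d)$.

A query visits $O^*(1)$ nodes in the top part and $O^*(Q)$ nodes below it. It outputs the appropriate set $U_v$ at each internal node and tests the inputs at each leaf. Each answer occurs $O^*(1)$ times, and we remove duplicates. Taking $P=P'$ and the membership relation proves (1).

For (2), build a second tree using only Lemma 3, stopping at weight $Q/n$. It has $O^*((n/Q)^d)$ nodes. Each node has a region, the intersection of the $O(\log n)$ classes on its root path. For each nonempty leaf region, store a representative point $p$ and the total weight of the ranges containing $p$.

A representative can be found in polylogarithmic time [7]. Its total is computed by accumulating the ranges resolved along the path and testing the inputs at the leaf. By (2), this takes $O^*(n^d/Q^{d-1})$ time overall. We then discard this tree's input lists.

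Given $q$, locate its leaf in $O(\log n)$ time. A range containing exactly one of $q,p$ must be among the $O(Q)$ inputs of that leaf. A two-point query finds all such ranges in $O^*(Q)$ time, and we correct the stored total accordingly. ∎

**Corollary 12.** *For $1\le Q\le n^{1/4}$, vertical ray shooting amid $n$ graphs of partial semialgebraic functions of constant complexity in $\mathbb R^d$ can be supported with $O^*(n^d/Q^d)$ space and expected preprocessing time. With high probability, all queries take $O^*(Q)$ time.*

*Proof.* Rescale heights into $(0,1)$, and extend each function by the value $1$. A random sample of $O^*(n/Q)$ graphs is, with high probability, a $(Q/n)$-net for vertical segments. Store it in the ray shooting structure of [3].

For a query $(x,y)$, find the height $y'$ of the first sampled graph hit. Fewer than $Q$ functions satisfy $y\le f(x)<y'$. Report them by a two-point query, and take the lowest hit among these and the sampled graph. ∎

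## 6 Semialgebraic Range Reporting

**Theorem 13.** *Given $n$ points in $\mathbb R^d$, $d\ge2$, there is a data structure with $O^*(n^{3d/(3d-1)})$ space and expected preprocessing time that reports the $k$ points in a query semialgebraic range of constant complexity in $O^*(n^{(3d-4)/(3d-1)}+k)$ time.*

*Proof.* Parameters are now coefficient vectors of polynomials of bounded degree, scaled to lie in a cube, and $\sigma(p,\gamma)=\operatorname{sign}\gamma(p)$. For large constants $A$ and $N$, put
$$\alpha=3d/4,\qquad w=N^{1/4-\alpha},\qquad M=N^A.$$

Each data point defines a hyperplane in parameter space. Take a cutting of the cube into $M^{O(1)}$ relatively open simplices, each crossed by at most $n/M$ hyperplanes. Its vertices are our *test polynomials*.

Apply Lemma 4(a) with the test polynomials as input, each repeated $N$ times. For every canonical set $W$, split the data points whose lists contain $W$ into *blocks* of at most $wn$ points. There are $O(N^{\alpha+\varepsilon})$ blocks.

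A test polynomial *uses* the blocks of the sets containing it. Each set contains an $O(1/N)$ fraction of the input. Thus at least half of the test polynomials have a copy using $O(N^{\alpha-1+\varepsilon})$ blocks. Assign them, through those copies, to this scheme. Repeat with the rest, obtaining $O(\log M)\le N$ schemes.

The classes of all these schemes divide the data points into at most $N^{A_0}$ *groups*, where $A_0$ is independent of $A$. Store the groups. Recursively preprocess every block, and every group with at most $n/M$ points.

For each polynomial $\gamma$ defining a query, locate its simplex and recurse, with the whole query, on the blocks used by the vertices. These blocks cover every group for which some vertex lies in a listed set of its assigned scheme.

On each remaining group, every vertex has constant sign. If both strict signs occur among the vertices, all hyperplanes of the group cross the simplex. The group then has at most $n/M$ points, and we recurse on it. Otherwise $\gamma$, being a positive combination of the vertices, has constant sign on the group. We report or discard a group outright when this holds for all the query's polynomials.

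Ignoring output, we obtain
$$S(n)\le O(N^{\alpha+\varepsilon}\log M)\,S(wn)+\sum_iS(n_i)+O(n),$$
$$Q(n)\le O(N^{\alpha-1+\varepsilon})\,Q(wn)+O(N^{A_0})\,Q(n/M)+O(1),$$
where $\sum_i n_i\le n$ and $n_i\le n/M$. Choose $A$ with $A(\alpha-1)/(\alpha-1/4)>A_0$, and then choose $N$ sufficiently large. The exponents are $\alpha/(\alpha-1/4)$ and $(\alpha-1)/(\alpha-1/4)$, up to $O(\varepsilon)$, as claimed. Expected preprocessing time obeys the space recurrence.

At each node, a point enters $O(N^\varepsilon)$ recursive calls. It is therefore reported $O^*(1)$ times. ∎

## 7 Final Remarks

We have attained only part of the simplex trade-off. Uniformly distributed inputs suggest that the stabbing bound should extend to $Q=n^{(d-1)/(d+1)}$, but we do not prove this. By Theorem 8, improving the planar exponent in Theorem 5 to any $\kappa\le1/3$ would improve every dimension at once. The result of [9] does not suffice for this, because our sheets carry general algebraic curves.

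Our canonical sets overlap. This causes the factor $n^\varepsilon$ on the output size, as well as the subtraction and extra preprocessing used for counting. It also prevents Theorem 13 from counting. A disjoint version of Theorem 8 would be interesting for all of these reasons.

## Appendix A: Trade-Offs for Smaller Space

**Corollary 14.** *With $O^*(m)$ space, the following bounds hold.*

1. *For $n\le m\le n^{3d/4}$, stabbing counting takes $O^*((n/b)^{1-1/\beta}b^{1/4})$ time, where $b=(m/n)^{4/(3d-4)}$.*
2. *For $n\le m\le n^{3d/(3d-1)}$, range reporting takes $O^*(n/m^{1/d}+k)$ time.*

*Proof.* As in the appendix of [8], truncate a polynomial partition tree [5, 14] at subproblems of size $b$. For points in $\mathbb R^t$, this gives $O^*(n/b)$ disjoint leaves, of which a query visits $O^*((n/b)^{1-1/t})$.

For (1), build the tree on the parameters in $\mathbb R^\beta$, and use Theorem 11 with $Q=b^{1/4}$ at the leaves. For (2), build it on the points in $\mathbb R^d$, and use Theorem 13 at the leaves with $b=(m/n)^{3d-1}$. ∎
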